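# The Minimum CSI Feedback Dimension for MIMO Interference Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment (IA) needs channel state information (CSI) at the transmitters. Rao, Ruan and Lau measured its cost by the *feedback dimension*. For a symmetric $K$-user network with $d$ streams per user and $M=(K-\kappa)d$ receive antennas, they achieved dimension $(\kappa+1)(K-1)^2d^2$. We lower this value in every case where their theorem uses feedback. We also prove converses that cover all feedback functions under a mild regularity condition. For $d=1$ and at least $K$ transmit antennas the problem is solved exactly: the minimum is $K(K-1)$ if $\kappa=1$, and $\kappa K+(\kappa+1)(K-1)(K-2)$ if $\kappa\ge2$. For arbitrary $d$ and $M$, with at least $Kd$ transmit antennas, we determine the minimum within a factor of $6$, and within a factor of $1+1/\kappa$ for integer $\kappa\ge4$.

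## I. Introduction

In linear IA, the precoders confine the interference at each receiver (Rx) to a small subspace. The transmitters (Txs) compute them from CSI that the Rxs measure separately and feed back. When full CSI is available, the feasibility of IA has been studied by dimension counting [2], [3]. Here we ask how much of the CSI is needed.

Earlier work gives sufficient amounts. Quantized feedback of the channels is analyzed in [4], [5], feedback of row spaces in [6], and sharing of channel submatrices in [7]. The closest work is that of Rao, Ruan and Lau [1], who introduced the feedback dimension and a family of feedback profiles. Their tradeoff theorem [1, Theorem 3] concerns Txs with $N=KM/2$ antennas and assumes $2\mid M$, $d\mid M$ and $M\le2K+1$. For $M=(K-\kappa)d$ with $1\le\kappa\le K-2$, it achieves

$$D_p=\big((K+1)d^2-Md\big)(K-1)^2=(\kappa+1)(K-1)^2d^2. \tag{1}$$

Rao and Lau [8] later optimized over a family of profiles for cellular networks. We know of no earlier converse for this problem that applies to arbitrary feedback functions.

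This paper improves (1) and supplies such a converse. Three difficulties have to be handled.

- **Unstructured feedback.** A message may be a nonlinear function of the local CSI. We bound its dimension by a differential rank, in the tradition of Abelson [9] and Luo and Tsitsiklis [10].
- **Coupling between Rxs.** A message must remain useful whatever the other Rxs report, so each Rx pays for constraints imposed by the others. We allocate these constraints among the Txs with a scaling argument of the kind used in [11], [12].
- **Ignored links.** An Rx can avoid this payment by disregarding some Txs. A Cauchy–Schwarz inequality limits what the network can gain in this way.

*Notation.* $\mathbb G(a,b)$ is the Grassmannian of $a$-dimensional subspaces of $\mathbb C^b$, of dimension $a(b-a)$. We write $\partial$ for the differential, $1[\cdot]$ for an indicator, and $\overline{\rm tr}={\rm tr}/d$. Sums over $j\ne k$ run over ordered pairs. Dimensions are complex unless stated otherwise.

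## II. System Model

### A. MIMO Interference Networks

There are $K\ge2$ Tx–Rx pairs. Each Tx has $N$ antennas and sends $d$ streams, and each Rx has $M$ antennas. The channels $\mathbf H_{ji}\in\mathbb C^{M\times N}$ have i.i.d. complex Gaussian entries. Rx $j$ observes $\mathbf H_j=[\mathbf H_{ji}]_{i\ne j}$, and its feedback reaches all Txs without error.

IA is impossible if $M<d$ and needs no feedback if $M\ge Kd$. We therefore assume $d\le M<Kd$ and put

$$e=Kd-M,\qquad \kappa=e/d\in(0,K-1].$$

The number $\kappa$ need not be an integer.

### B. Feedback Functions and Feedback Dimension

**Definition 1 (Feedback Scheme).** Rx $j$ sends $F_j(\mathbf H_j)$, a point of a manifold of dimension $D_j$, such as a product of Grassmannians. The precoders $\mathbf V_i\in\mathbb C^{N\times d}$ are functions of the $K$ messages. Almost surely there must be decorrelators $\mathbf U_j\in\mathbb C^{M\times d}$ with

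$${\rm rank}(\mathbf U_j^\dagger\mathbf H_{jj}\mathbf V_j)=d,\qquad \mathbf U_j^\dagger\mathbf H_{ji}\mathbf V_i=\mathbf 0\quad(i\neq j).$$

The *feedback dimension* is $D=\sum_jD_j$. The scheme is *regular* if the $F_j$ and the subspaces ${\rm span}(\mathbf V_i)$ are real-analytic on some nonempty open set of channels. We denote by $D^*$ the least $D$ over all regular schemes.

**Remark 1 (Role of Regularity).** Some such condition is unavoidable, since a Borel injection packs any matrix into one scalar. Semialgebraic maps are analytic on a dense open set. Hence every finite rule built from arithmetic, conjugation, comparisons, null spaces and eigenvectors is regular. In particular, the feedback functions of [1] are covered.

The precoders do not depend on the direct links, which are Gaussian. A scheme with rank-$d$ precoders is therefore valid exactly when, almost surely,

$${\rm rank}\,[\mathbf H_{ji}\mathbf V_i]_{i\ne j}\le M-d\quad\text{for all }j. \tag{2}$$

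## III. Design of Feedback Functions and Precoders

Throughout this section $N\ge Kd$.

**Scheme A (Cyclic Nulling, $\kappa\le1$).** Put $M'=d+(K-2)e$.

1. Each Tx sends $d-e$ fixed streams on its first $d-e$ antennas. It reserves the next $M'+e$ antennas for $e$ adaptive streams.
2. Rx $j$ projects out the fixed interfering streams, which leaves $M-(K-1)(d-e)=M'$ dimensions.
3. Rx $j$ feeds back the null space of the resulting $M'\times(M'+e)$ channel from the reserved antennas of Tx $j+1$ (indices modulo $K$).
4. Tx $j+1$ places its adaptive streams in this null space.

**Scheme B (Adaptive Subset, any $\kappa$).** Fix a set $S$ of $\lceil\kappa\rceil+1$ Txs. Put $t_j=|S\setminus\{j\}|$ and $s_j=t_jd-e\ge0$, and choose $i_j\in S\setminus\{j\}$.

1. Txs outside $S$ send fixed streams on their first $d$ antennas. Txs in $S$ use their first $Kd$ antennas.
2. Rx $j$ chooses $\mathbf U_j$ to null all fixed interfering streams and also the first $s_j$ columns of $\mathbf H_{ji_j}$.
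3. For each $i\in S\setminus\{j\}$, Rx $j$ feeds back the null space of $\mathbf U_j^\dagger\mathbf H_{ji}$ on the active antennas. For $i=i_j$ it omits the $s_j$ columns known to be zero.
4. Each Tx in $S$ transmits in the intersection of its $K-1$ null spaces.

Scheme A extends the three-user design of [1, Example 1]. Scheme B is the profile behind (1), except that spare receive dimensions are used in Step 2 to shorten the message.

**Theorem 1 (Achievable Feedback Dimension).** *If $N\ge Kd$, then*

$$\frac{D^*}{d^2}\le\begin{cases}\kappa K+\kappa^2K(K-2),&\kappa\le1,\\[2pt] \kappa K+(\lceil\kappa\rceil+1)(K-1)(K-2),&\kappa>1.\end{cases}$$

*Proof:* See Appendix A.

## IV. Necessary Conditions on the Feedback Dimension

In this section $N$ is arbitrary and a regular scheme is fixed.

### A. Local Structure of a Scheme

We work on a product of small connected open sets, one for each $\mathbf H_j$, on which the scheme is analytic. Condition (2) is closed, so it holds throughout this product. After shrinking, we may assume that all the ranks considered below are constant.

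By the constant rank theorem, $\mathbf H_j$ has real coordinates $(m_j,\phi_j)$ in a cube, such that $F_j$ depends only on $m_j$ and $m_j$ has at most $2D_j$ entries. The spaces $V_i={\rm span}(\mathbf V_i)$ are functions of $m=(m_1,\dots,m_K)$. We write $m_{-j}$ for $m$ without $m_j$. Define:

- $W_j=\{\mathbf w\in\bigoplus_{i\ne j}V_i:\mathbf H_j\mathbf w=\mathbf 0\}$. By (2), $\dim W_j\ge e$.
- $A_{ji}(m)\subseteq V_i$, the span of the $i$-th blocks of all vectors in $W_j(m,\phi_j)$ as $\phi_j$ varies. Put $A_{jj}=0$ and $A_j=\bigoplus_iA_{ji}$. By analyticity, shrinking the range of $\phi_j$ does not change this span.
- $U_j$, the space of row vectors $\mathbf u$ with $\mathbf u\mathbf H_jA_j=0$. Put $u_j=\dim U_j$.

Since $W_j\subseteq A_j$,

$$u_j=M-\dim A_j+\dim W_j\ \ge\ Kd-\dim A_j\ \ge\ d. \tag{3}$$

Fix a base point and a complement $Q_i$ of $V_i$ in $\mathbb C^N$. Then $\partial V_i$ takes values in ${\rm Hom}(V_i,Q_i)$. Let $\Omega_k$ be the space of complex-valued, real-linear forms in the increment of $\mathbf H_k$, and let $\Omega=\bigoplus_k\Omega_k$. Define

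$$\theta:\ \mathcal T=\bigoplus_iQ_i^*\otimes V_i\to\Omega,\qquad\theta(\mathbf q\otimes\mathbf v)=\mathbf q(\partial V_i\,\mathbf v).$$

Let $f_j$ be the dimension of the image of $\bigoplus_iQ_i^*\otimes A_{ji}$ in $\Omega/\Omega_j$. It counts the directions in which the other Rxs move the streams in $A_j$, and it does not depend on the $\phi$-coordinates.

**Lemma 1 (Cost of One Message).** $D_j\ge u_j(e+f_j/d)$.

*Proof:* See Appendix B.

### B. Allocation of the Alignment Constraints

Consider subspaces $Z_k\subseteq\bigoplus_iC_{ki}\otimes A_{ki}$, where $C_{ki}\subseteq Q_i^*$ and $\dim C_{ki}\le r_k$. Call the family $\{Z_k\}$ *admissible* if there are linear maps $\pi_k:\Omega_k\to\mathbb C^{\dim Z_k}$ such that, with $\pi=\bigoplus_k\pi_k$, the map $(z_k)_k\mapsto\pi\theta(\sum_kz_k)$ is bijective. This holds, for example, if $\theta$ maps each $Z_k$ injectively into $\Omega_k$.

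**Lemma 2 (Load Allocation).** *For an admissible family there are Hermitian block-diagonal matrices $\Pi_k,\rho_k$, each with $K$ blocks of size $d$, such that:*

1. *$\Pi_k$ is a projector whose $i$-th block has rank $\dim A_{ki}$.*
2. *$0\preceq\rho_k\preceq r_k\Pi_k$ and ${\rm tr}\,\rho_k=\dim Z_k$. The $i$-th block of $\rho_k$ vanishes if $C_{ki}=0$.*
3. *$f_j\ge\sum_{k:k\ne j}{\rm tr}(\Pi_j\rho_k)$ for every $j$.*

*Proof:* See Appendix C.

The alignment equations provide admissible families. Choose $W_k'\subseteq W_k$ of dimension $e$, and define on $U_k\otimes W_k'$

$$\sigma(\mathbf u\otimes\mathbf w)=\sum_{i\neq k}(\mathbf u\mathbf H_{ki})|_{Q_i}\otimes\mathbf w_i .$$

The differential of $A_{ki}$ has a component $\alpha_i$ with values in ${\rm Hom}(A_{ki},V_i/A_{ki})$. Its other component is $\partial V_i$ restricted to $A_{ki}$. Differentiating $\mathbf H_k\mathbf w=\mathbf 0$ along a section of $W_k$ gives

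$$\mathbf u\,\partial\mathbf H_k\,\mathbf w+\theta\sigma(\mathbf u\otimes\mathbf w)+\sum_{i\ne k}\mathbf u\mathbf H_{ki}\,\alpha_i\mathbf w_i=0. \tag{4}$$

The first term maps $U_k\otimes W_k'$ injectively into $\Omega_k$. Hence $\theta\sigma$ does the same on any subspace where the last sum vanishes, and we may take $Z_k$ to be the image of that subspace under $\sigma$. We use two choices.

- **Choice (a).** Take $U_k^0\otimes W'_k$, where $U_k^0$ is a $d$-dimensional space annihilating all interference at Rx $k$. Then $r_k=d$ and $\dim Z_k=de$.
- **Choice (b).** Take all tensors on which the last sum vanishes for every possible value of $(\alpha_i)$. With $a_i=\dim A_{ki}$, this imposes at most $\sum_{i\ne k}a_i(d-a_i)$ linear conditions. By (3), $r_k=u_k$ and
$$u_ke-d(u_k-d)\le\dim Z_k\le u_ke .$$
When $d=1$ no condition is imposed, so $\dim Z_k=u_k\kappa$.

**Lemma 3 (Overlap Inequality).** *For any finite family of Hermitian matrices $\omega_j,z_j$ of equal size,*

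$$\sum_{j,k}{\rm tr}(z_j\omega_k)\,{\rm tr}(z_k\omega_j)\le\sum_{j,k}{\rm tr}(\omega_j\omega_k)\,{\rm tr}(z_jz_k). \tag{5}$$

*Suppose in addition that $\Pi_j,z_j$ are orthogonal projectors with $\Pi_jz_j=0$, that $0\preceq\omega_j\preceq\Pi_j$, and that $\overline{\rm tr}\,\omega_j\le\kappa$ and $\overline{\rm tr}\,z_j\le c_j$. Put $x_{jk}=\overline{\rm tr}(\Pi_j\omega_k)$ and $\xi_{jk}=\overline{\rm tr}(z_j\omega_k)$. Then*

$$\kappa\sum_jc_j\ge\sum_{j\ne k}\Big[\xi_{jk}\xi_{kj}-x_{jk}\min(c_j-\xi_{jk},\,c_k-\xi_{kj})\Big]. \tag{6}$$

*Proof:* Inequality (5) is Cauchy–Schwarz for $\sum_j\omega_j\otimes z_j$ and $\sum_jz_j\otimes\omega_j$, which have equal Frobenius norm.

Now divide (5) by $d^2$. The diagonal terms vanish on the left and are at most $\kappa c_j$ on the right. For $j\ne k$ we have $\overline{\rm tr}(\omega_j\omega_k)\le x_{jk}$. Also $z_k\preceq I-\omega_k$ gives $\overline{\rm tr}(z_jz_k)\le c_j-\xi_{jk}$, and the same holds with $j,k$ exchanged. This proves (6). ∎

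### C. Single-Stream Networks

Let $d=1$, and identify $A_j$ with the set $\{i:A_{ji}\ne0\}$. We distinguish three kinds of Rx and give each a weight $\mu_j$.

| Kind of Rx $j$ | Condition | $\mu_j$ |
|---|---|---|
| local | $u_j=1$ and $U_j$ depends only on $\mathbf H_j$ | $1$ |
| coupled | $u_j=1$ and $U_j$ varies with $m_{-j}$ | $2$ |
| wide | $u_j\ge2$ | $u_j$ |

**Lemma 4 (Combinatorial Bound).** *There are sets $B_k\subseteq A_k$, with $|B_k|=\kappa$ for every non-local $k$, such that*

$$D\ge\kappa\sum_ju_j+\sum_{j\ne k}\mu_ju_k\,|B_k\cap A_j|, \tag{7}$$

*and one of the following holds:*

*(i) $|B_k|=\kappa+1$ for every local $k$.*

*(ii) There is a set $S$ of size $\kappa+1$ that contains every $B_k$, and $B_k=S\setminus\{k\}$ for every local $k$.*

*Proof:* See Appendix D.

## V. Tradeoff Between DoF and Feedback Dimension

**Theorem 2 (Exact Tradeoff for Single Streams).** *Let $d=1$, $1\le M\le K-1$, $\kappa=K-M$ and $N\ge K$. Then*

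$$D^*=\begin{cases}K(K-1),&\kappa=1,\\ \kappa K+(\kappa+1)(K-1)(K-2),&\kappa\ge2.\end{cases}$$

*The right side is a lower bound on $D$ for every $N$.*

*Proof:* See Appendix E.

**Theorem 3 (Converse for Any Number of Streams).** *For all $d$ and $N$, every regular scheme satisfies*

$$D/d^2\ge\kappa K+\kappa\min(\kappa,\tfrac12)\,K(K-3). \tag{8}$$

*If $\kappa\ge4$, it also satisfies*

$$D/d^2\ge\kappa K(K-1). \tag{9}$$

*Proof:* See Appendix F.

**Corollary 1 (Gap to the Optimum).** *Let $N\ge Kd$. The bound of Theorem 1 is at most $6D^*$. It is at most $2D^*$ if $\kappa\le1$, and at most $(1+1/\kappa)D^*$ if $\kappa\ge4$ is an integer.*

*Proof:* For $\kappa\le\frac12$, the ratio of Theorem 1 to (8) is $\frac{1+(K-2)\kappa}{1+(K-3)\kappa}\le2$. For $\kappa\ge\frac12$, the right side of (8) equals $\kappa K(K-1)/2$.

The upper bound on $D^*/d^2$ is at most $\kappa K(K-1)$ when $\kappa\le1$. It is at most $(\lceil\kappa\rceil+1)(K-1)^2$ when $\kappa>1$, because $\lceil\kappa\rceil\le K-1$. Comparing with (8) and (9) gives the claims. ∎

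**Remark 2 (Comparison with [1]).** The hypotheses of (1) imply $N\ge Kd$. For $\kappa=1$, Theorem 1 replaces $2(K-1)^2d^2$ by $K(K-1)d^2$, which is asymptotically half as much. For $2\le\kappa\le K-2$ it saves $(K-\kappa-1)d^2$. Theorem 2 shows that for $d=1$ no further saving is possible. The conditions $2\mid M$, $d\mid M$ and $M\le2K+1$ are no longer needed.

## VI. Numerical Comparison

The table evaluates the formulas for several networks with $N=KM/2$ that satisfy the hypotheses of (1).

| $(K,M,d)$ | $\kappa$ | $D_p$ of [1] | Theorem 1 | Lower bound |
|---|---|---|---|---|
| (3, 2, 1) | 1 | 8 | 6 | 6 |
| (4, 2, 1) | 2 | 27 | 26 | 26 |
| (9, 8, 1) | 1 | 128 | 72 | 72 |
| (9, 6, 1) | 3 | 256 | 251 | 251 |
| (9, 16, 2) | 1 | 512 | 288 | 144 |
| (9, 10, 2) | 4 | 1280 | 1264 | 1152 |
| (9, 6, 3) | 7 | 4608 | 4599 | 4536 |

## VII. Conclusions

For $N\ge Kd$, the minimum feedback dimension of symmetric IA is now known exactly for single streams, and up to an absolute constant in general. We conjecture that Theorem 1 is tight for every $d$ when $\kappa$ is an integer. We have not proved this for $d\ge2$, except when $M=d$ and $K\ge5$, where (9) meets Theorem 1. The obstacle is Lemma 4: with several streams, a decorrelator can be partly local and partly coupled. Our converses concern the feedback dimension, and we make no claim about the number of quantization bits.

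## Appendix

### A. Proof of Theorem 1

Scheme A uses $2d+(K-2)e\le Kd$ antennas per Tx. After the projection at Rx $j$, only the adaptive streams of $K-2$ Txs interfere. They occupy at most $(K-2)e=M'-d$ dimensions, so (2) holds. Each message lies in $\mathbb G(e,M'+e)$, so $D=KeM'=[\kappa K+\kappa^2K(K-2)]d^2$.

In Scheme B, Rx $j$ nulls $(K-1-t_j)d+s_j=M-d$ vectors, so $\mathbf U_j$ exists. Each Tx in $S$ intersects $K-1$ subspaces of codimension $d$ in $\mathbb C^{Kd}$, which leaves at least $d$ dimensions. Hence (2) holds.

Since $s_j\le(K-1)d$, the shortened matrix has at least $d$ columns. Almost surely all the matrices whose null spaces are fed back have rank $d$. Thus

$$D_j=d\,[\,t_j(K-1)d-s_j\,]=de+t_j(K-2)d^2 .$$

Finally, $\sum_jt_j=(\lceil\kappa\rceil+1)(K-1)$. Both schemes are semialgebraic, and so they are regular. ∎

### B. Proof of Lemma 1

Fix $\mathbf H_j$ and let $m_{-j}$ vary. Let $P$ be the span of all the resulting spaces $W_j$, and let $L$ be the span of all the spaces $U_j\otimes W_j$.

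*Step 1: $D_j\ge\dim L$.* When only $\phi_j$ moves, $A_j$ is constant. Differentiating $\mathbf H_j\mathbf w=\mathbf 0$ in such a direction gives $\mathbf u\,\partial\mathbf H_j\,\mathbf w=0$ for $\mathbf u\in U_j$ and $\mathbf w\in W_j$. This holds for every $m_{-j}$. So the $\phi_j$-directions, which have real codimension at most $2D_j$, lie in the annihilator of $L$. That annihilator has real codimension $2\dim L$.

*Step 2: $\dim L\ge u_j\dim P$.* Choose a basis of $P$ in which each vector lies in $W_j$ for some value of $m_{-j}$. Tensor each basis vector with the space $U_j$ at the same value. The resulting subspaces of $L$ form a direct sum.

*Step 3.* For $\mathbf w\in W_j$ at the base value of $m$, let $\tau(\mathbf w)$ be the dimension of the image of $\bigoplus_iQ_i^*\otimes\mathbf w_i$ in $\Omega/\Omega_j$. Extend $\mathbf w$ to a section of $W_j$. Its derivatives with respect to $m_{-j}$ lie in $P$. Modulo $\bigoplus_iV_i$ they equal $(\partial V_i\mathbf w_i)_i$, so they span $\tau(\mathbf w)$ dimensions there. Since $W_j\subseteq P\cap\bigoplus_iV_i$, we get $\dim P\ge e+\tau(\mathbf w)$.

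*Step 4.* At the base value of $m$, the pairs $(\phi_j,\mathbf w)$ with $\mathbf w\in W_j$ form a connected analytic manifold. The condition that $\mathbf w_i$ lies in a given proper subspace of $A_{ji}$ defines a closed, nowhere dense subset of it. We can therefore choose $d$ pairs in succession whose $i$-th blocks span $A_{ji}$ for all $i$ at once.

The values of $\tau$ at these pairs sum to at least $f_j$, so one of them has $\tau(\mathbf w)\ge f_j/d$. Apply Steps 1–3 at its value of $\phi_j$. ∎

### C. Proof of Lemma 2

Let $Z_0=\ker\pi\theta$. Admissibility gives $\mathcal T=Z_0\oplus Z_1\oplus\dots\oplus Z_K$. Fix a basis of each summand, and use their union as a basis of $\mathcal T$. Fix inner products on all $Q_i^*$ and $V_i$.

Let $g\in\prod_iGL(V_i)$ act on $\mathcal T$ as $I\otimes g$. Write ${\rm vol}(gZ)$ for the volume spanned by the transformed basis of $Z$. By the Hadamard–Fischer inequality,

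$$\Phi(g)=\sum_{k=0}^K\log{\rm vol}(gZ_k)-\log{\rm vol}(g\mathcal T)\ge0 .$$

Let $P_Z$ denote the orthogonal projector onto $Z$. Define the block-diagonal partial trace ${\rm Tr}_Q$ by ${\rm tr}(X\,{\rm Tr}_QP)={\rm tr}((I\otimes X)P)$ for all block-diagonal $X$. For Hermitian block-diagonal $X$, the derivative of $\Phi(\exp(tX)g)$ at $t=0$ is ${\rm tr}(XG(g))$, where

$$G(g)={\rm Tr}_Q\Big(\sum_{k=0}^KP_{gZ_k}-I\Big).$$

For $\|X\|=1$ the second derivative is uniformly bounded. Indeed, it is a continuous function of $X$ and of the transformed subspaces, and these range over compact sets. If $\|G\|$ were bounded away from zero, we could decrease $\Phi$ by a fixed amount indefinitely. Hence $G(g)\to0$ along some sequence.

Pass to a subsequence along which all the projectors converge, and set

$$\Pi_k=\lim P_{gA_k},\qquad\rho_k=\lim{\rm Tr}_QP_{gZ_k}.$$

Properties 1 and 2 follow from $P_{gZ_k}\preceq\bigoplus_iP_{C_{ki}}\otimes P_{gA_{ki}}$.

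For Property 3, let $Y=\bigoplus_iQ_i^*\otimes A_{ji}$. Then

$$\dim\pi\theta(Y)=\dim Y-\dim(Y\cap Z_0)\ge{\rm tr}\big(P_{gY}(I-P_{gZ_0})\big)\longrightarrow\sum_{k=1}^K{\rm tr}(\Pi_j\rho_k).$$

Discarding the coordinates of $\pi_j$ lowers the left side by at most $\dim Z_j={\rm tr}(\Pi_j\rho_j)$. The remaining coordinates factor through $\Omega/\Omega_j$, which gives Property 3. ∎

### D. Proof of Lemma 4

*Step 1: a coupled Rx pays twice.* Let $j$ be coupled. After shrinking, the derivative of $U_j$ with respect to $m_{-j}$ is nowhere zero. Choose $\phi_j$ and $\mathbf w$ as in Step 4 of Appendix B, and put $n=\kappa+f_j$.

Regard the coordinates of $\mathbf w$ as functions on the manifold of pairs $(m_{-j},\mathbf w)$. By Step 3 of Appendix B, their first-order Taylor polynomials at the chosen point span at least $n$ dimensions. So there are linear combinations $h_1,\dots,h_n$ of them such that, at this point, $h_1\ne0$ while $h_2,\dots,h_n$ vanish and have independent differentials.

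Normalize a generator $\mathbf u$ of $U_j$ so that one coordinate equals $1$. Some linear combination $\psi$ of its coordinates vanishes at the point and has $\partial\psi\ne0$. The functions

$$h_1,\dots,h_n,\ \psi h_2,\dots,\psi h_n$$

are linearly independent. In any relation among them, the terms of order at most one force the first $n$ coefficients to vanish, and the second-order terms then force the rest to vanish.

All these functions are combinations of coordinates of $\mathbf u\otimes\mathbf w$, so $D_j\ge\dim L\ge2n-1$. (This count is in the spirit of Freiman's lemma for spaces of functions [13].) Together with Lemma 1, it gives

$$D_j\ge\kappa u_j+\mu_jf_j\quad\text{for every }j. \tag{10}$$

*Step 2: constraints of a local Rx.* Let $k$ be local. By (3), $A_k$ contains every $i\neq k$. Let $\mathbf u(\mathbf H_k)$ generate $U_k$, and let $\mathbf v_i$ generate $V_i$. Differentiating $\mathbf u\mathbf H_{ki}\mathbf v_i=0$ gives

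$$\eta_{ki}:=\mathbf u\mathbf H_{ki}\,\partial\mathbf v_i=-\partial(\mathbf u\mathbf H_{ki})\,\mathbf v_i\in\Omega_k .$$

Let $b_k$ be the dimension of the span of these $K-1$ forms. The space

$$\mathcal N=\{\mathbf x:\ \mathbf u\mathbf H_k\mathbf x=0,\ \partial(\mathbf u\mathbf H_k)\,\mathbf x=0\}$$

depends only on $\mathbf H_k$. If $\mathbf x\in\mathcal N$ and $\mathbf H_k\mathbf x=\mathbf 0$, then the form $\mathbf u\,\partial\mathbf H_k\,\mathbf x$ vanishes, so $\mathbf x=\mathbf 0$. Thus $\mathbf H_k$ embeds $\mathcal N$ in $\ker\mathbf u$, and $\dim\mathcal N\le M-1=K-1-\kappa$.

Each relation $\sum_it_i\eta_{ki}=0$ gives a vector $(t_i\mathbf v_i)_i\in\mathcal N$. These vectors form a space of dimension $K-1-b_k$, so $b_k\ge\kappa$.

Let $B_k$ index $\min(b_k,\kappa+1)$ independent forms $\eta_{ki}$. Call $k$ *tight* if $b_k=\kappa$. In that case the relations fill $\mathcal N$, and every $i\notin B_k\cup\{k\}$ occurs in some relation. For such $i$, the line $V_i$ is the $i$-th projection of $\mathcal N$. Therefore:

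$$\text{if }k\text{ is tight and }i\notin B_k\cup\{k\},\text{ then }V_i\text{ depends only on }\mathbf H_k. \tag{11}$$

*Step 3: no Rx is tight.* For local $k$, let $Z_k$ be spanned by the tensors $(\mathbf u\mathbf H_{ki})\otimes\mathbf v_i$ with $i\in B_k$. Take $r_k=1$, and $C_{ki}=0$ for $i\notin B_k$. For the other Rxs use Choice (b). This family is admissible.

The matrices given by Lemma 2 are diagonal. For local $k$, Property 2 forces $\rho_k$ to be the indicator of $B_k$. For any other $k$, the diagonal of $\rho_k/u_k$ lies in the polytope of vectors with entries in $[0,1]$, support in $A_k$ and sum $\kappa$.

The bound on $D$ from (10) and Property 3 is linear in each $\rho_k$. We may therefore replace each of these vectors by a minimizing vertex, which is the indicator of a $\kappa$-element set $B_k\subseteq A_k$. This gives (7) and (i).

*Step 4: some Rx $j_0$ is tight.* Put $S=B_{j_0}\cup\{j_0\}$. By (11), the Txs outside $S$ depend only on $\mathbf H_{j_0}$. If $k\neq j_0$ is local and $\eta_{ki}\ne0$, then $V_i$ depends on $\mathbf H_k$, so $i\in S$. Hence $B_k\subseteq S\setminus\{k\}$ for every local $k$, with equality if $k\in S$.

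We claim that each $V_i$ with $i\in S$ depends on $\mathbf H_l$ for some $l\in S$. For $i\in B_{j_0}$, take $l=j_0$. For $i=j_0$, take any $l\in B_{j_0}$ and a nonzero $\mathbf u\in U_l^0$. By (4), the $\kappa$-dimensional space of forms $\mathbf u\,\partial\mathbf H_l\,\mathbf w$ with $\mathbf w\in W_l'$ lies in the span of the $\Omega_l$-components of the forms $\mathbf u\mathbf H_{lp}\,\partial\mathbf v_p$, $p\ne l$. So at least $\kappa$ Txs other than $l$ depend on $\mathbf H_l$. They all lie in $S$, so $j_0$ is one of them. This proves the claim.

Suppose a local $k\notin S$ were tight. By (11), the Tx in $S\setminus B_k$ would depend only on $\mathbf H_k$, contradicting the claim. Hence $B_k=S$ for every local $k\notin S$.

Now choose the $Z_k$ as in Step 3, with each $\pi_k$ bijective on $\theta(Z_k)$. For non-local $k$, replace $Z_k$ by its projection onto the blocks in $S$. This changes the images under $\theta$ only by elements of $\Omega_{j_0}$. The map in the definition of admissibility becomes block triangular with the same diagonal blocks, so it remains bijective. In particular, the projections preserve $\dim Z_k$.

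We can now take $C_{ki}=0$ for all $i\notin S$. The argument of Step 3 then gives (7) and (ii). ∎

### E. Proof of Theorem 2

Theorem 1 gives the upper bounds. For the converse we apply Lemma 4.

**The case $\kappa=1$.** Choose $\beta_k\in B_k$ for each $k$. Apply (5) with $\omega_k$ the diagonal indicator of $\{\beta_k\}$ and $z_j$ the diagonal indicator of the complement $A_j^c$. By (3), $|A_j^c|\le u_j$.

For a pair $\{j,k\}$, put $x=1[\beta_k\in A_j]$ and $x'=1[\beta_j\in A_k]$. Combining (5) with (7) gives $D\ge\sum_{j<k}P_{jk}$, where

$$P_{jk}=\mu_ju_k|B_k\cap A_j|+\mu_ku_j|B_j\cap A_k|+2(1-x)(1-x')-2\cdot1[\beta_j=\beta_k]\,|A_j^c\cap A_k^c| .$$

It suffices to show $P_{jk}\ge2$. Note that $\beta_j=\beta_k$ forces $x=x'=1$.

- If $x=x'=0$, the third term equals $2$.
- If $x=x'=1$, then $P_{jk}\ge2(u_ju_k-|A_j^c\cap A_k^c|)$. The intersection has at most $\min(u_j,u_k)$ elements, and it is empty if $u_j=u_k=1$. So $P_{jk}\ge2$.
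- If $x=1$ and $x'=0$, the first term is at least $2$ unless $j$ is local and $u_k=1$. In that exceptional case $\beta_j=k$. If $|B_j|=2$, the other element of $B_j$ lies in $A_k$, and the first two terms are each at least $1$. If $|B_j|=1$, then (ii) holds with $S=\{j,k\}$. This gives $\beta_k=j$, contradicting $x=1$.

The remaining case is symmetric. Hence $D\ge K(K-1)$.

**The case $\kappa\ge2$.** For a pair $\{j,k\}$, put

$$x=|B_k\cap A_j|,\qquad o=1[j\in B_k],\qquad\xi=|B_k|-x-o,$$

and let primes denote the same quantities with $j$ and $k$ exchanged. By (3), $0\le\xi\le u_j-1$.

Apply (6) to the wide Rxs only. Take $\Pi_j$, $\omega_j$ and $z_j$ to be the diagonal indicators of $A_j$, $B_j$ and $A_j^c\setminus\{j\}$, and take $c_j=u_j-1$. Combining with (7) gives $D\ge\kappa K+\sum_{j<k}P_{jk}$, where now

$$P_{jk}=\mu_ju_kx+\mu_ku_jx'+1[\text{both wide}]\,\big(2\xi\xi'-x(u_k-1-\xi')-x'(u_j-1-\xi)\big).$$

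Define an allowance $\delta_{jk}$ as follows. Under (i), let $\delta_{jk}=o$ if $k$ is local and $\delta_{jk}=2o$ otherwise. Under (ii), let $\delta_{jk}=2\cdot1[j\in S]$, which is at least $2o$.

The sum $\sum_{j\ne k}\delta_{jk}$ is at most $2\kappa K$ under (i), and it equals $2(\kappa+1)(K-1)$ under (ii). Since $\kappa\le K-1$, it is at most $2(\kappa+1)(K-1)$ in both cases. The theorem therefore follows from

$$P_{jk}\ge2(\kappa+1)-\delta_{jk}-\delta_{kj}. \tag{12}$$

We verify (12) case by case, using repeatedly that $4(\kappa-o)\ge2(\kappa+1-o)$.

*1) Both Rxs are local.* Under (i), $P_{jk}=2(\kappa+1)-o-o'$. Under (ii), $P_{jk}=2|S\setminus\{j,k\}|$. Both give equality in (12).

*2) Neither Rx is local.* It suffices to prove $P_{jk}\ge2(\kappa+1-o-o')$. If both are coupled, $P_{jk}=4\kappa-2o-2o'$. If $j$ is coupled and $k$ is wide, $P_{jk}\ge4(\kappa-o)$.

If both are wide, then $u_ju_k-u_k\ge u_k\ge1+\xi'$, and symmetrically. So

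$$\tfrac12P_{jk}\ge x+x'+(x\xi'+x'\xi+\xi\xi').$$

We have $x+\xi\ge1$ and $x'+\xi'\ge1$. If $\xi\xi'=0$, the bracket is therefore at least $\xi+\xi'$. Otherwise $\xi\xi'\ge\xi+\xi'-1$. In both cases

$$\tfrac12P_{jk}\ge2\kappa-o-o'-1\ge\kappa+1-o-o'.$$

*3) Only $j$ is local, and (i) holds.* The right side of (12) is $2\kappa+2-2o-o'$.

- If $k$ is coupled, $P_{jk}=3\kappa+2-o-2o'$, which suffices.
- If $u_k\ge4$, then $P_{jk}\ge4(\kappa-o)$.
- If $u_k\in\{2,3\}$, then $P_{jk}\ge u_k(2\kappa+2-u_k-o-o')$. This exceeds the right side of (12) by $2\kappa-2-o'$ when $u_k=2$, and by $4\kappa-5-o-2o'$ when $u_k=3$. Both are nonnegative.

*4) Only $j$ is local, and (ii) holds.* If $k$ is coupled, $P_{jk}\ge2x'=2|S\setminus\{j,k\}|$. If $k$ is wide, then $x$ and $x'$ are at least $|B_j\cap B_k|=\kappa-o$, so $P_{jk}\ge4(\kappa-o)$.

This proves (12). ∎

### F. Proof of Theorem 3

Write $u_j=(1+c_j)d$. Given the matrices of Lemma 2, let $E_j$ be the projector onto the $j$-th block, and put

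$$z_j=I-\Pi_j-E_j,\qquad\omega_k=\rho_k/r_k,\qquad o_{jk}=\overline{\rm tr}(E_j\omega_k).$$

By (3), $\overline{\rm tr}\,z_j\le c_j$. For both Choice (a) and Choice (b), the hypotheses of (6) hold, and

$$x_{jk}+\xi_{jk}+o_{jk}=\overline{\rm tr}\,\omega_k\le\kappa,\qquad o_{jk}\le1,\qquad\sum_{j\ne k}o_{jk}\le\kappa K .$$

*Proof of (8).* Use Choice (a), so that $\overline{\rm tr}\,\omega_k=\kappa$. Lemmas 1 and 2 give

$$D/d^2\ge\kappa K+\kappa\sum_jc_j+\sum_{j\ne k}(1+c_j)x_{jk}.$$

Let $\lambda=\min(1,\frac1{2\kappa})$. Applying (6), multiplied by $\lambda$, yields

$$D/d^2\ge\kappa K+\sum_{j\ne k}(x_{jk}+\lambda\xi_{jk}\xi_{kj}).$$

Since $\xi_{jk}=\kappa-o_{jk}-x_{jk}$,

$$\xi_{jk}\xi_{kj}\ge\kappa^2-\kappa(o_{jk}+o_{kj})-\kappa(x_{jk}+x_{kj}).$$

The terms in $x$ have a nonnegative total because $2\lambda\kappa\le1$. What remains is at least $\kappa K+\lambda\kappa^2K(K-3)$, which is (8).

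*Proof of (9).* Use Choice (b), so that $\overline{\rm tr}\,\omega_k\ge\kappa-\frac{c_k}{1+c_k}$. Lemmas 1 and 2 give

$$D/d^2\ge\kappa K+\kappa\sum_jc_j+\sum_{j\ne k}(1+c_j)(1+c_k)x_{jk}.$$

For a pair $\{j,k\}$, write $c,x,\xi,o$ for $c_j,x_{jk},\xi_{jk},o_{jk}$, and use primes when $j$ and $k$ are exchanged. By (6), $D/d^2\ge\kappa K+\sum_{j<k}P_{jk}$, where

$$\begin{aligned}P_{jk}&=(1+c)(1+c')(x+x')+2\xi\xi'-x(c'-\xi')-x'(c-\xi)\\&\ge x+x'+cx+c'x'+(x+\xi)\xi'+(x'+\xi')\xi .\end{aligned}$$

As $\kappa\ge4$, both $x+\xi$ and $x'+\xi'$ are at least $\kappa-2\ge2$. Moreover $cx+\xi\ge\min(c,1)(x+\xi)\ge\frac c{1+c}$, and symmetrically. Hence

$$P_{jk}\ge(x+\xi)+(x'+\xi')+\frac c{1+c}+\frac{c'}{1+c'}\ge2\kappa-o-o' .$$

Summing over pairs gives $D/d^2\ge\kappa K+\kappa K(K-1)-\kappa K$, which is (9). ∎
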